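\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremno}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb C}
\newcommand{\mA}{\mathbb A}
\newcommand{\mV}{\mathbb V}
\newcommand{\gog}{\mathfrak g}
\newcommand{\goG}{\mathfrak G}
\newcommand{\goz}{\mathfrak z}
\newcommand{\calU}{\mathcal U}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\oSigma}{\overline\Sigma}
\newcommand{\vac}{|0\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
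\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{The factorizable Feigin--Frenkel center on singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the factorizable Feigin--Frenkel theorem of Casarin and Maffei to singular curves and to twisted Lie algebras. Consider a flat family of Gorenstein curves, a relative Cartier divisor, and any form of a semisimple Lie algebra on the pointed formal neighborhood of the divisor. We identify the center of the completed enveloping algebra at the critical level with the algebra of functions on opers for the Langlands dual form, canonically and compatibly with base change and factorization. The base is any noetherian scheme over $\mC$, and any scheme over $\mC$ when the form extends across the divisor. An example shows that the center need not commute with base change when the curves are only Cohen--Macaulay.
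\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the Feigin--Frenkel center when the curve degenerates and the Lie algebra is ramified. We begin with the classical statement. Let $\gog$ be a semisimple complex Lie algebra, $\check\gog$ its Langlands dual, and $D^*$ a pointed formal disk.

\begin{theoremno}[Feigin--Frenkel \cite{FF}]
At the critical level, the center of the completed enveloping algebra of the affine algebra of $\gog$ on $D^*$ is canonically isomorphic to the algebra of functions on the space $\Op_{\check\gog}(D^*)$ of opers.
\end{theoremno}

Proofs can be found in \cite{FF,Fr,Ra}. Versions with several colliding points were obtained in \cite{FLMM} for $\mathfrak{sl}_2$ and two points, and in \cite{Ca} in general. Casarin and Maffei \cite{CM} gave the global, coordinate free theorem. They take a smooth family of curves $X\to S$, finitely many sections and a constant simple Lie algebra, and they assume that $S$ is noetherian and integral and that the loci where sections coincide are integral. For $S$ a power of a curve this yields an isomorphism of factorization algebras. A factorizable Feigin--Frenkel isomorphism on a smooth curve also enters \cite{GLC}. In another direction, \cite{DL} treats a single disk in positive characteristic.

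\subsection*{Degenerations}

The following families over $\Spec\mC[s]$ are outside the scope of these results.
\begin{enumerate}
\item The curve is $x_1x_2=s$ and the divisor is $x_1+x_2=0$. Two marked points collide at a node.
\item The curve is the affine line, the divisor is $z(z-s)=0$, and $\gog$ is twisted by a diagram involution along the cover $\sqrt{z(z-s)}$. Two twisted affine algebras merge into an untwisted one. One may also take the traceless part of the quaternion algebra $(z,z-s)$, which is not even quasi-split.
\item The curve is a pair of parallel lines which merge into a double line. Two affine algebras degenerate to an affine Takiff algebra. In type $A$, the center of the corresponding vertex algebra is described in \cite{AP,Mo2}.
\end{enumerate}

In general, let $X\to S$ be a flat family of Gorenstein curves, not necessarily reduced or proper, and let $\Sigma\subset X$ be a relative effective Cartier divisor, finite over $S$. Write $\oSigma$ for its formal neighborhood and $\oSigma^*$ for the pointed one. Let $\goG$ be a form of $\gog$ on $\oSigma^*$, for instance the restriction of a form on $X\setminus\Sigma$. It has a critical central extension $\hat\goG_\Sigma$, and we denote by $Z(\hat\goG_\Sigma)$ the center of the sheaf of completed enveloping algebras. The outer class of $\goG$ determines a form $\check\goG$ of $\check\gog$. Opers for $\check\goG$ are defined with the dualizing sheaf in place of the sheaf of differentials. Our main result is the following.

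\begin{theorem}\label{thm:main}
Let $S$ be a scheme over $\mC$ and let $X,\Sigma,\goG$ be as above. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $S$ is locally noetherian;
\item[(b)] $\goG$ extends to a form of $\gog$ on $\oSigma$, for example $\goG$ is constant.
\end{itemize}
Then there is a canonical isomorphism of sheaves of complete topological $\calO_S$-algebras
\[
\Psi:\Fun\big(\Op_{\check\goG}(\oSigma^*)\big)\xrightarrow{\ \sim\ } Z(\hat\goG_\Sigma).
\]
It is compatible with base change and with factorization.
\end{theorem}

For a smooth family with sections and a constant Lie algebra, $\Psi$ is the morphism of \cite{CM}, and the theorem removes all their assumptions on the base. The Gorenstein hypothesis cannot be dropped: in Proposition \ref{prop:counter} we give a family of Cohen--Macaulay curves for which the center does not commute with base change. We do not know whether the theorem holds when (a) and (b) both fail, although Proposition \ref{prop:pinned} covers part of that case.

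Two steps of \cite{CM} are not available here. First, the diagonal of a singular curve is not a Cartier divisor, so fields have no operator product expansion in the usual sense. We adjoin a Cauchy kernel freely to the ring of functions of two variables. This produces a \emph{smooth} formal disk over every point of the curve, and propagation of vacua, as in \cite{TUY,FB}, then carries the classical center to $\oSigma^*$. For nodal curves this disk comes from Knudsen's stabilization \cite{Kn}, which is related to the extensions of vertex algebra bundles and chiral algebras over nodes in \cite{DGT,Na}.

Second, there is no induction on the number of sections. For quasi-split forms with a good integral model we use the filtration argument of \cite[\S3.7]{BDH} and \cite[\S4.3]{Fr}, together with the Kostant slice. An arbitrary form is reduced to the cases of a field and of a discrete valuation ring. Over the latter we test the center on modules with a regular polar part, similar to those of \cite{FFT}.

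\subsection*{Description of the work}

Section \ref{sec:rec} introduces the geometric setting and the affine algebra. In Section \ref{sec:fields} we construct fields on a Gorenstein curve. In Section \ref{sec:opers} we define opers and the morphism $\Psi$. Section \ref{sec:ident} contains the proof of Theorem \ref{thm:main} and the counterexample. The only form of the Feigin--Frenkel theorem that we assume is the one for the vacuum module. It is stated in Appendix \ref{sec:app}, which is used from Section \ref{sec:opers} on.

\section{Recollections and setting}\label{sec:rec}

\subsection{The geometric setting}

All rings are $\mC$-algebras. A family of Gorenstein curves is a flat, separated, finitely presented morphism whose fibers are Gorenstein of pure dimension one. We work over a small affine open subset $\Spec A\subset S$. The constructions will be independent of all choices, and will therefore glue.

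Let $O$ be the ring of functions on the completion of $X$ along $\Sigma$. The morphism $\Sigma\to S$ is finite and locally free with Gorenstein fibers, and line bundles on $\Sigma$ are trivial locally on $S$. After shrinking $S$ we may thus assume that the ideal of $\Sigma$ in $O$ is generated by a non-zero-divisor $t$, that $O/tO$ is free over $A$, and that $\Hom_A(O/tO,A)\simeq O/tO$. Then $O$ is free of finite rank over $A[[t]]$, and $\Hom_{A[[t]]}(O,A[[t]])\simeq O$ by Nakayama's lemma. The ring of functions on $\oSigma^*$ is
\[
K=O[t^{-1}],
\]
with the topology defined by the $t^nO$.

Let $\omega$ be the continuous $A$-linear dual of $K$, and let $\Res:\omega\to A$ be evaluation at $1$. The $K$-module $\omega$ is free of rank one, and we fix a generator $\nu$. There is a unique $A((t))$-linear map $\lambda:K\to A((t))$ with $\Res(f\nu)=\Res_t\lambda(f)\,dt$. The pairing $\lambda(fg)$ is perfect, and we fix dual bases $e_i,e^i$ of $K$ over $A((t))$.

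A finite projective $K$-module $E$ carries a natural topology. We identify $E^\vee=\Hom_K(E,K)$ with its continuous dual by means of $\Res(\ell(v)\nu)$. For an $A$-algebra $B$, the base change of $E$ is $E_B=E\otimes_{A((t))}B((t))$, which is the completion of $E\otimes_AB$. A \emph{lattice} is the $A[[t]]$-span of an $A((t))$-basis. We regard a lattice $\calL\subset E$ as an affine scheme over $A$, with coordinate ring $A[\calL]=\Sym_A(E^\vee/\calL^\perp)$.

\subsection{The differential}

Take two copies $K_z,K_w$ of $K$, and write $f(z),f(w)$ for the two copies of $f\in K$. Let $P,P_+,P_-$ be the extensions of scalars of $K_z\otimes_AK_w$ from $A((t_z))\otimes_AA((t_w))$ to
\[
A[[t_z,t_w]][t_z^{-1},t_w^{-1}],\qquad A((t_w))((t_z)),\qquad A((t_z))((t_w)),
\]
respectively. These are the completed tensor products $\otimes^*$, $\overrightarrow\otimes$, $\overleftarrow\otimes$ used in \cite{CM}. They depend only on the adic ring $O$, and not on $t$. We regard them as $K$-algebras through $K_z$.

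Let $p\mapsto\bar p$ be the restriction to the diagonal $P\to K$, and let $I$ be its kernel. The element $\delta=t_w-t_z\in I$ is a non-zero-divisor, and $P/\delta P=K\otimes_{A((t))}K$. Hence $I$ is generated by the elements $g(w)-g(z)$, and
\[
I^*:=\Hom_P(I,P)=\{\varphi\in\delta^{-1}P:\varphi I\subset P\}.
\]
Since $\delta$ is invertible in $P_\pm$, there are expansion maps $\iota_\pm:P[\delta^{-1}]\to P_\pm$. Put
\[
\tau(\varphi)=\Res_w\big(\iota_+\varphi\cdot\nu(w)\big)-\Res_w\big(\iota_-\varphi\cdot\nu(w)\big)\in K,
\qquad
\rho=\delta^{-1}\sum_ie_i(w)e^i(z).
\]
The map $\tau$ is $K$-linear and vanishes on $P$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item The module $I^*/P$ is free over $P/I=K$ with basis $\rho$, and $\tau(p\rho)=\bar p$ for $p\in P$.
\item The formula $\partial g=\overline{\rho\cdot(g(w)-g(z))}$ defines a continuous $A$-linear derivation of $K$. If $m_g$ is the matrix of multiplication by $g$ in the basis $e_i$, and $m_g'$ is its $t$-derivative, then
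\begin{equation}\label{eq:tate}
\Res(f\,\partial g\,\nu)=\Res_t\tr(m_fm_g')\,dt.
\end{equation}
In particular $\Res(\partial g\,\nu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $P/\delta P$ with $\End_{A((t))}(K)$ by sending $f(w)h(z)$ to $g\mapsto\lambda(fg)h$. Multiplication by $\delta$ identifies $I^*/P$ with the annihilator of $I$ in this module, that is, with the $K$-linear endomorphisms. These are freely generated by the identity, which corresponds to $\delta\rho$. Since $(\iota_+-\iota_-)\delta^{-1}=\sum_{n\in\mathbb Z}t_z^nt_w^{-n-1}$, the element $\tau(\delta^{-1}p)$ is the value at $1$ of the endomorphism attached to $p$. This proves (1).

The map $a\mapsto\overline{\rho a}$ from $I$ to $K$ is $P$-linear, so $\partial$ is a derivation. Write $ge_i=\sum_jg_{ji}e_j$, so that $ge^j=\sum_ig_{ji}e^i$. Then
\[
\rho\cdot(g(w)-g(z))=\sum_{i,j}\frac{g_{ji}(t_w)-g_{ji}(t_z)}{t_w-t_z}\,e_j(w)e^i(z).
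\]
Thus $\partial g=\sum g_{ji}'e_je^i$, and the remaining assertions follow.
\end{proof}

We set $\dd g=\partial g\,\nu$. This is the unique element of $\omega$ such that, for all $\varphi\in I^*$, the map $\tau$ formed with $\dd g$ in place of $\nu$ sends $\varphi$ to $\overline{\varphi\cdot(g(w)-g(z))}$. So $\dd:K\to\omega$ is independent of the choices. Formula \eqref{eq:tate} is Tate's residue \cite{Ta}. If $X$ is smooth with coordinate $z$, we may take $\nu=dz$ and $\rho\equiv1/(w-z)$, and $\dd$ is the usual differential. For the node $x_1x_2=s$ one has $\nu=dx_1/x_1$ and $\partial=x_1\partial_{x_1}-x_2\partial_{x_2}$.

\subsection{The affine Lie algebra and its enveloping algebra}

Fix a pinning of $\gog$. Then $\Aut\gog=G\rtimes\Gamma$, where $G$ is the adjoint group and $\Gamma$ is the group of pinned automorphisms. A \emph{form} of $\gog$ on $\oSigma^*$ is, locally on $S$, a Lie algebra $\goG$ over $K$ which is isomorphic to $\gog\otimes K$ \'etale locally on $\Spec K$. Its $\Aut\gog$-torsor induces a $\Gamma$-torsor $\Spec K'\to\Spec K$. We write $(\ ,\ )$ for the Killing form and put $\kappa=-\frac12(\ ,\ )$.

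A \emph{connection} on $\goG$ is a derivation $\nabla$ of the bracket such that $\nabla(fa)=(\partial f)a+f\nabla a$. The projective module $\goG$ has an operator satisfying the last identity, and its failure to be a derivation is a $K$-linear $2$-cocycle. By Whitehead's lemmas, connections therefore exist, and any two differ by $\ad\alpha$ for a unique $\alpha\in\goG$. The Killing form is horizontal for any connection.

\begin{definition}
The critical extension is $\hat\goG=\goG\oplus A\mathbf 1$, with $\mathbf 1$ central and
\[
[a,b]_{\hat\goG}=[a,b]+\Res\big(\kappa(\nabla a,b)\nu\big)\mathbf 1.
\]
\end{definition}

The extensions for $\nabla$ and $\nabla+\ad\alpha$ are identified by $a\mapsto a+\Res(\kappa(\alpha,a)\nu)\mathbf 1$, so $\hat\goG$ is canonical. Let $U=U(\hat\goG)/(\mathbf 1-1)$. The completed enveloping algebra is
\[
\calU=\varprojlim_\Lambda U/U\Lambda,
\]
where $\Lambda$ runs over the open $A$-submodules of $\goG$. We denote its center by $Z$. A $U$-module is \emph{smooth} if each vector is killed by some $\Lambda$. The algebra $\calU$ is the endomorphism algebra of the forgetful functor from smooth modules to $A$-modules.

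\section{Fields on a Gorenstein curve}\label{sec:fields}

\subsection{The disk along the diagonal}

Let $R$ be the quotient of $\Sym_P(I^*)$ in which the element $1\in P\subset I^*$ is identified with the unit. Let $r\in R$ be the image of $\rho$. By Lemma \ref{lem:rho},
\[
R=P[r]/(ar-a\rho: a\in I),
\]
where $a\rho$ is computed in $P$. There is a homomorphism $R\to P[\delta^{-1}]$ sending $r$ to $\rho$, through which we apply $\iota_\pm$ and $\tau$ to elements of $R$. It need not be injective, but it shows that $P\subset R$.

\begin{lemma}\label{lem:disk}
There is a unique $K$-algebra homomorphism $\epsilon:R\to K((x))$ such that $\epsilon(r)=x^{-1}$ and $\epsilon(p)\in\bar p+xK[[x]]$ for $p\in P$. One has $R=P\oplus\bigoplus_{n\geq1}Kr^n$, and $\epsilon$ induces an isomorphism
\[
R/P\simeq K((x))/K[[x]].
\]
Up to a change of the coordinate $x$, the map $\epsilon$ is independent of all choices.
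\end{lemma}

\begin{proof}
Put $Tp=(p-\bar p(z))\rho\in P$. The relations of $R$ force $\epsilon(p)=\bar p+x\,\epsilon(Tp)$, so we must set $\epsilon(p)=\sum_n\overline{T^np}\,x^n$. This map is $K$-linear, and it is multiplicative modulo $x$. If it is multiplicative modulo $x^n$, then for $a\in I$ and $q\in P$
\[
\epsilon(aq)=x\,\epsilon\big((a\rho)q\big)\equiv x\,\epsilon(a\rho)\epsilon(q)=\epsilon(a)\epsilon(q)\pmod{x^{n+1}}.
\]
Since $P=K\oplus I$, it is multiplicative modulo $x^{n+1}$. So $\epsilon$ is a homomorphism, and it extends to $R$.

The identity $pr^n=\bar pr^n+(Tp)r^{n-1}$ shows that $P$ and the $Kr^n$ span $R$. Taking polar parts shows that the sum is direct and gives the isomorphism. Finally, another generator of $I^*/P$ has the form $r_1=ur+p$ with $u\in K^\times$ and $p\in P$. Then $1/\epsilon(r_1)$ is a coordinate, and uniqueness applies.
\end{proof}

Extend $\partial$, acting in the variable $w$, continuously to $K$-linear derivations $\partial_w$ of $P$, $P[\delta^{-1}]$ and $P_\pm$. The following residue formula replaces the locality of fields.

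\begin{proposition}\label{prop:residue}
There is a unique coordinate $y\in x+x^2K[[x]]$ such that $\tau(\varphi)=\Res_y\epsilon(\varphi)\,dy$ for all $\varphi\in R$. Moreover, for $\varphi,\psi\in R$ and $g\in K$,
\begin{equation}\label{eq:residue}
\tau(\psi\,\partial_w\varphi)=\Res_y\epsilon(\psi)\,d\epsilon(\varphi),\qquad \epsilon(g(w))=e^{y\partial}g.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:disk}, $\tau$ is a $K$-linear functional on $K((x))/K[[x]]$. It is therefore the residue pairing with a unique element of $K[[x]]\,dx$, whose constant term is $\tau(r)=1$. We take for $y$ the primitive of this form.

Both sides of the first formula in \eqref{eq:residue} are $K$-linear functionals of $\psi\,d\varphi\in\Omega^1_{R/K}$. Both vanish on exact forms, the left side because $\Res\circ\,\dd=0$. We claim that, modulo exact forms, $\Omega^1_{R/K}$ is spanned by the forms $p\,dq$ and $r\,dp$ with $p,q\in P$. Indeed, $R\,dr$ is spanned by the exact forms $r^n\,dr$ and by the forms $p\,dr\equiv-r\,dp$. Also $r^n\,dq\equiv-nqr^{n-1}\,dr$. Since $R=P\oplus\bigoplus Kr^n$, the claim follows.

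Both functionals vanish on $p\,dq$. On $r\,dp$ their values are $\overline{\partial_wp}$ and $\overline{Tp}$. As functions of $p$, these are $K$-linear derivations $P\to K$. They agree on $K_w$ by the definition of $\partial$, and hence everywhere, because the $g(w)-g(z)$ generate $I$. This proves the first formula.

Taking $\varphi=g(w)$ we get $\Res_y\epsilon(\psi)\,d\epsilon(g(w))=\Res_y\epsilon(\psi)\,\epsilon((\partial g)(w))\,dy$ for all $\psi\in R$. Therefore $\frac{d}{dy}\epsilon(g(w))=\epsilon((\partial g)(w))$, and the second formula is Taylor's formula.
\end{proof}

Replacing $\nu$ by $u\nu$, with $u\in K^\times$, replaces $y$ by the coordinate $y'$ such that
\begin{equation}\label{eq:ychange}
dy'/dy=e^{y\partial}u.
\end{equation}

\subsection{The state/field map}

Put $\goG_R=\goG\otimes_{K_w}R$ and $\goG_P=\goG\otimes_{K_w}P$. These are Lie algebras over $K=K_z$. By \eqref{eq:residue}, the map $a\otimes h\mapsto h\,e^{y\nabla}a$ is a well defined homomorphism $\goG\otimes_{K_w}K[[y]]\to\goG[[y]]$. It is an isomorphism, since it is the identity modulo $y$. We obtain a homomorphism
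\[
\epsilon:\goG_R\to\goG((y)),\qquad a\otimes\varphi\mapsto\epsilon(\varphi)\,e^{y\nabla}a,
\]
which induces $\goG_R/\goG_P\simeq\goG((y))/\goG[[y]]$.

Regard $K$ as a discrete ring, and extend $\goG((y))$ by the $K$-valued cocycle $\Res_y\kappa(\partial_y\xi,\eta)\,dy$. Let $\mV$ be the vacuum module of this extension, induced from the trivial $\goG[[y]]$-module $K\vac$. It is the twist of the usual critical vacuum module by the $\Aut\gog$-torsor of $\goG$.

For a smooth module $M$ consider the two $K$-modules
\[
M_-=M\otimes_AK,\qquad M_+=M((t))\otimes_{A((t))}K=\Hom_A^{\mathrm{cont}}(\omega,M),
\]
and the natural map $\jmath:M_-\to M_+$. A \emph{field} on $M$ is a $K$-linear map $M_-\to M_+$.

Let $\xi\in\goG_R$. Then $\iota_-\xi$ is a series $\sum a_n\otimes f_n$ with $f_n\in K$ and $a_n\to0$ in $\goG$, so it defines an operator $\xi_-$ on $M_-$. The expansion $\iota_+\xi$ lies in $\goG((t_z))\otimes_{A((t_z))}K$, so it defines an operator $\xi_+$ on $M_+$. If $\xi\in\goG_P$, then $\xi_+\jmath=\jmath\,\xi_-$.

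\begin{proposition}\label{prop:Y}
There is a unique $K$-linear map $Y:\mV\to\Hom_K(M_-,M_+)$ such that
\begin{equation}\label{eq:Y}
Y(\vac)=\jmath,\qquad Y(\epsilon(\xi)v)=\xi_+Y(v)-Y(v)\xi_-\qquad(\xi\in\goG_R,\ v\in\mV).
\end{equation}
It is functorial in $M$. If $v$ is killed by $\goG[[y]]$, then $Y(v)$ commutes with $\goG$.
\end{proposition}

\begin{proof}
The operators $\xi_\pm$ form projective representations of $\goG_R$ with cocycles
\[
\gamma_\pm(\xi,\eta)=\Res_w\big(\kappa(\nabla_w\iota_\pm\xi,\iota_\pm\eta)\,\nu(w)\big).
\]
Hence $\xi\cdot\Phi=\xi_+\Phi-\Phi\xi_-$ is a projective representation on fields, with cocycle $\gamma_+-\gamma_-$. For $\xi=a\otimes\varphi$ and $\eta=b\otimes\psi$, Proposition \ref{prop:residue} gives
\begin{align*}
(\gamma_+-\gamma_-)(\xi,\eta)&=\tau\big(\kappa(\nabla a,b)(w)\,\varphi\psi\big)+\tau\big(\kappa(a,b)(w)\,\psi\,\partial_w\varphi\big)\\
&=\Res_y\kappa\big(\partial_y\epsilon(\xi),\epsilon(\eta)\big)\,dy.
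\end{align*}
Thus $\mV$ and the space of fields are modules over the same central extension of $\goG_R$. This extension splits over $\goG_P$, which kills both $\vac$ and $\jmath$.

Let $W$ be the module induced from the trivial $\goG_P$-module $K$. For the PBW filtrations we have maps
\[
\Sym_K(\goG_R/\goG_P)\twoheadrightarrow\gr W\to\gr\mV=\Sym_K\big(\goG((y))/\goG[[y]]\big),
\]
whose composition is an isomorphism. So $W\to\mV$ is an isomorphism of filtered modules. The existence and uniqueness of $Y$ follow from the universal property of $W$, and functoriality follows from \eqref{eq:Y}. For the last assertion take $\xi=a\otimes1$ with $a\in\goG$.
\end{proof}

For $v\in\mV$ and $\eta\in\omega$, the operators $m\mapsto\Res\big(\eta\cdot Y(v)(m\otimes1)\big)$ are functorial in $M$. They define an element
\[
Y(v,\eta)\in\calU,
\]
which lies in $Z$ if $v$ is killed by $\goG[[y]]$. It depends continuously on $\eta$, and it satisfies $Y(fv,\eta)=Y(v,f\eta)$ for $f\in K$ and $Y(\vac,\eta)=\Res\eta$. When $X$ is smooth, $\goG$ is constant and $\nu=dz$, we have $y=w-z$, and \eqref{eq:Y} is the usual recursion for normally ordered products.

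\section{\texorpdfstring{Opers on $\oSigma^*$}{Opers on the pointed neighborhood}}\label{sec:opers}

\subsection{Canonical representatives}

The group $\Gamma$ acts on $\check\gog$ by pinned automorphisms, and we put $\check\goG=(\check\gog\otimes K')^\Gamma$. Let $p_{-1},2\check\rho,p_1$ be the principal triple of the pinning of $\check\gog$, which is fixed by $\Gamma$. Write $\check V=\ker\ad p_1=\bigoplus_d\check V_d$, where $\ad\check\rho$ acts on $\check V_d$ by $d-1$.

The derivation $\partial$ extends uniquely to \'etale $K$-algebras. We define a $\check\gog$-oper on $K'$ as in \cite{BDO}, with $\dd$ in place of the de Rham differential. It is a torsor for the Borel subgroup of the adjoint group, with a connection on the induced torsor which is locally of the form
\[
\dd+\Big(\sum_i\phi_if_i+b\Big)\nu.
\]
Here the $f_i$ are the negative simple root vectors, the $\phi_i$ are invertible and $b$ takes values in the Borel subalgebra. A \emph{$\check\goG$-oper on $\oSigma^*$} is a $\Gamma$-equivariant $\check\gog$-oper on $K'$. Over $\mC((t))$ these are the twisted opers of \cite{FG}. By base change we obtain a functor $\Op_{\check\goG}(\oSigma^*)$ on $A$-algebras.

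The gauge fixing of Drinfeld and Sokolov (see \cite[\S4.2]{Fr}) uses only that $\partial$ is a derivation. It puts every oper, by a unique gauge transformation, in the form $\dd+(p_{-1}+v)\nu$ with
\[
v\in H=\bigoplus_dH_d,\qquad H_d=(\check V_d\otimes K')^\Gamma.
\]
The same computation as on a smooth curve shows that, with respect to $u\nu$, the representative is
\begin{equation}\label{eq:vchange}
v'_2=u^{-2}\Big(v_2+\frac12\Big(\frac{\partial^2u}{u}-\frac32\Big(\frac{\partial u}{u}\Big)^2\Big)p_1\Big),\qquad v'_d=u^{-d}v_d\quad(d>2).
\end{equation}
Thus $\nu$ identifies the functor of opers with $B\mapsto H_B$, and
\[
\calF:=\Fun\big(\Op_{\check\goG}(\oSigma^*)\big)=\varprojlim_E\Sym_A(H^\vee/E),
\]
where $E$ runs over the open submodules of $H^\vee$. Here $\ell\in H^\vee$ is the function $v\mapsto\Res(\ell(v)\nu)$.

\subsection{\texorpdfstring{The morphism $\Psi$}{The morphism Psi}}

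We twist the two equivariant maps of Corollary \ref{cor:FF} by the $\Aut\gog$-torsor of $\goG$. This gives a $K$-linear map $\ell\mapsto S_\ell$ from $H^\vee$ to the $\goG[[y]]$-invariants of $\mV$, and a polynomial map over $K$
\[
\chi=(\chi_d):\goG\to H,
\]
with $\chi_d$ homogeneous of degree $d$. The map $\ell\mapsto Y(S_\ell,\nu)$ from $H^\vee$ to $Z$ is continuous. The algebra $Z$ is commutative and complete, and its topology is defined by ideals.

\begin{definition}
We let $\Psi:\calF\to Z$ be the continuous homomorphism of $A$-algebras such that $\Psi(\ell)=Y(S_\ell,\nu)$ for $\ell\in H^\vee$.
\end{definition}

In the setting of \cite{CM}, this is the formula which defines their isomorphism on generators.

\begin{proposition}\label{prop:canonical}
The morphism $\Psi$ has the following properties.
\begin{enumerate}
\item It depends only on $\goG$ and on the formal scheme $\oSigma$.
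\item It commutes with base change.
\item If $\Sigma=\Sigma_1\sqcup\Sigma_2$, then $\calF=\calF_1\otimes^!\calF_2$, $\calU=\calU_1\otimes^!\calU_2$ and $\Psi=\Psi_1\otimes^!\Psi_2$. Here $\otimes^!$ is the limit of the tensor products of the discrete quotients.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring $R$, the maps $\iota_\pm$ and the disk of Lemma \ref{lem:disk} involve no choices. We have to check independence of $\nabla$ and $\nu$.

Replace $\nabla$ by $\nabla+\ad\alpha$. The splitting of $\hat\goG$ changes, and the action of $\xi\in\goG_R$ on fields changes by the scalar
\[
\tau\big(\kappa(\alpha\otimes1,\xi)\big)=\Res_y\kappa\big(\epsilon(\alpha\otimes1),\epsilon(\xi)\big)\,dy.
\]
This is the corresponding change of splitting for the critical extension on the disk. So $Y$ is unchanged if we view $\mV$ as the vacuum module of $\goG\otimes_{K_w}K[[y]]$. The two identifications of this Lie algebra with $\goG[[y]]$ agree modulo $y$, so they differ by $\exp(\ad\beta)$ with $\beta\in y\goG[[y]]$. This automorphism acts on $\mV$ by $\exp\beta$, which fixes every $S_\ell$.

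Now replace $\nu$ by $u\nu$. By Theorem \ref{thm:FF}(1), the vectors $S_\ell$ change in the same way as the values at $y=0$ of the canonical representative of an oper on the disk. This change is given by \eqref{eq:vchange}, with $\partial_y$ in place of $\partial$ and $dy'/dy$ in place of $u$. By \eqref{eq:ychange}, its value at $y=0$ is \eqref{eq:vchange} itself. So $S_\ell$ and $\ell(v)$ obey the same $K$-affine transformation law. Since $Y(fv,\eta)=Y(v,f\eta)$ and $Y(\vac,\eta)=\Res\eta$, the morphism $\Psi$ is unchanged.

(2) All the data in \eqref{eq:Y} commute with base change, hence so does $Y$.

(3) We have $K=K_1\times K_2$, and $\goG$, $H$ and $\mV$ decompose accordingly. The two factors of $\goG$ commute in $\hat\goG$, which gives the decomposition of $\calU$. Choose $t$ and the bases $e_i$ compatibly with the product. Then $\mV_1$ is generated from its vacuum vector by $\goG_1\otimes R_1$, and on these elements \eqref{eq:Y} is the recursion for $\Sigma_1$. The same holds for $\mV_2$.
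\end{proof}

\section{Identification of the center with functions on opers}\label{sec:ident}

\subsection{The center with coefficients}

For an $A$-module $Q$ put
\[
\calU_Q=\varprojlim_\Lambda\,(U/U\Lambda)\otimes_AQ,\qquad \calF_Q=\varprojlim_E\Sym_A(H^\vee/E)\otimes_AQ.
\]
Let $Z_Q\subset\calU_Q$ be the submodule of elements which commute with $\goG$. Then $\Psi$ induces $\Psi_Q:\calF_Q\to Z_Q$. If $Q$ is a module over an $A$-algebra $B$, these objects can equally be computed over $B$, because $\goG_B$ is the completion of $\goG\otimes_AB$.

\begin{lemma}\label{lem:exact}
The functors $Q\mapsto\calU_Q$ and $Q\mapsto\calF_Q$ send a short exact sequence to a short exact sequence whose ends carry the subspace and the quotient topology. If $Q\to\prod Q_i$ is injective, so is $\calF_Q\to\prod\calF_{Q_i}$.
\end{lemma}

\begin{proof}
These properties hold for $Q\mapsto\varprojlim W_N\otimes Q$, where $(W_N)$ is a tower of free modules with surjective transition maps, and they pass to retracts. Choose an $A((t))$-module $\mathfrak a$ such that $\goG\oplus\mathfrak a$ is finite free, and declare $\mathfrak a$ central. If $\Lambda$ is a lattice in this sum, then $t^N\Lambda$ is a subalgebra of the central extension for $N\gg0$. By the PBW theorem the modules induced from the $t^N\Lambda$ form such a tower. The functor $\calU_Q$ is a retract of the resulting one. For $\calF_Q$ we add a complement to $H^\vee$ in the same way.
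\end{proof}

We call $Q$ \emph{separated} if $\Psi_Q$ is injective, and \emph{good} if $\Psi_Q$ is a topological isomorphism. Our aim is to show that $A$ is good.

\begin{lemma}\label{lem:formal}
Let $0\to Q'\to Q\to Q''\to0$ be exact.
\begin{enumerate}
\item If $Q'$ and $Q''$ are both separated, or both good, then so is $Q$.
\item If $Q$ is good and $Q''$ is separated, then $Q'$ is good.
\item A submodule of a product of separated modules is separated.
\item If $B$ is a faithfully flat $A$-algebra and all $B$-modules are good, then all $A$-modules are good.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\calF_Q$ is exact and $Z_Q$ is left exact. A diagram chase gives the algebraic part of (1) and (2), and the topological part of (2) is immediate from Lemma \ref{lem:exact}. For the topological part of (1), suppose that $\Psi_Q(f_n)\to0$. The images of the $f_n$ in $\calF_{Q''}$ tend to zero, so they lift to a sequence $g_n\to0$ in $\calF_Q$. Then $f_n-g_n\in\calF_{Q'}$ and $\Psi_{Q'}(f_n-g_n)\to0$, whence $f_n\to0$.

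Part (3) follows from the last assertion of Lemma \ref{lem:exact}. For (4), an $A$-module $Q$ embeds in $Q\otimes_AB$, and the cokernel again embeds in a $B$-module. Now apply (3) and (2).
\end{proof}

\subsection{The action on induced modules}\label{ssec:induced}

We identify $\goG$ with its continuous dual by $\langle\xi,a\rangle=\Res((\xi,a)\nu)$. Suppose given lattices $\calL\subset\goG$ and $H_d^\circ\subset H_d$, an element $\xi_0\in\goG$ and an integer $k\geq0$. We assume that
\begin{equation}\label{eq:integral}
(c,\eta)\mapsto t^{-k}\big(\chi_d(c\xi_0+t^k\eta)-\chi_d(c\xi_0)\big)
\end{equation}
is a polynomial map $\mA^1\times\calL\to H_d^\circ$ with coefficients in $A[[t]]$, for every $d$. Put
\[
\calL_N=t^{-N}\calL,\qquad\Lambda_N=\calL_N^\perp,\qquad\xi_N=t^{-N-k}\xi_0,\qquad H_{(N)}=\bigoplus_dt^{-dN-(d-1)k}H_d^\circ.
\]
By the homogeneity of $\chi_d$ we have a morphism
\[
\phi_N:\mA^1\times\calL_N\to\mA^1\times H_{(N)},\qquad(c,\eta)\mapsto\big(c,\ \chi(c\xi_N+\eta)-\chi(c\xi_N)\big).
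\]

For $N\gg0$ the lattice $\Lambda_N=t^N\Lambda_0$ is a subalgebra of $\hat\goG$. Its commutator lies in $\Lambda_{2N-C}$ for a constant $C$, so $\xi_N$ is a character of $\Lambda_N$. Let $M_N$ be the smooth module induced from the $\Lambda_N$-module $A[c]$, on which $a$ acts by $c\langle\xi_N,a\rangle$. We give $M_N$ the PBW filtration, with $c$ in degree one. Then
\[
\gr M_N=A[\mA^1\times\calL_N],
\]
and $a\in\goG$ acts on it as multiplication by $\langle\Xi,a\rangle$, where $\Xi=c\xi_N+\eta$ is the universal point. We grade $A[\mA^1\times H_{(N)}]$ by placing $c$ in degree one and $H_d^\vee$ in degree $d$.

\begin{proposition}\label{prop:induced}
For $N\gg0$ there is a filtered $A[c]$-linear map $\psi_N:A[\mA^1\times H_{(N)}]\to M_N$ with $\gr\psi_N=\phi_N^*$, such that for all $f\in\calF$
\[
\Psi(f)\cdot1=\psi_N(f_N),\qquad\text{where }f_N(c,h)=f\big(\chi(c\xi_N)+h\big).
\]
\end{proposition}

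\begin{proof}
\emph{Step 1: the symbol.} Let $\ell\in H_d^\vee$. We claim that $\Psi(\ell)$ raises the filtration of $M_N$ by at most $d$, and acts on $\gr M_N$ as multiplication by $\Res(\ell(\chi(\Xi))\nu)$.

For $\xi\in\goG_R$ the operators $\xi_\pm$ raise the filtration by at most one. Their symbols are the multiplications by $\Res_w\big((\iota_\pm\xi,\Xi(w))\nu(w)\big)$. By \eqref{eq:Y}, the symbol of $Y(\epsilon(\xi)v)$ is that of $Y(v)$ multiplied by $\tau\big((\xi,\Xi(w))\big)$. For $\xi=a\otimes r$ this factor is $(a,\Xi)$, by Lemma \ref{lem:rho}. Now $\epsilon(a\otimes r)\equiv ay^{-1}$ modulo $\goG[[y]]$. By Corollary \ref{cor:FF}, modulo terms of lower PBW degree, $S_\ell$ is the polynomial $\ell\circ\chi$ in the elements $ay^{-1}$, applied to $\vac$. The claim follows.

\emph{Step 2: an estimate.} Let $b_i$ be a basis of $\Lambda_0$ over $A[[t]]$. We say that $t^nb_i$ has \emph{order} $n$, and that the order of a monomial in such elements is the sum of the orders of its factors. The constants $C_1,C_2,C_3$ below do not depend on $N$ or $p$.

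The expansions of $\delta^{-j}$ are homogeneous in $t_z,t_w$. Hence for each $\xi\in\goG_R$ there is a constant $C$ such that $\iota_\pm\xi=\sum(t^nb_i)(w)f^\pm_{i,n}(z)$ with $f^\pm_{i,n}\in t^{-n-C}O$. Let $\ell_j$ be an $A[[t]]$-basis of $(H_d^\circ)^\perp\subset H_d^\vee$. Each $S_{\ell_j}$ is a finite sum of vectors obtained from $K\vac$ by applying at most $d$ elements of $\goG_R$.

Take $\ell\in t^p(H_d^\circ)^\perp$, write $\ell=\sum g_j\ell_j$ with $g_j\in t^pA[[t]]$, and expand $\Psi(\ell)=\sum Y(S_{\ell_j},g_j\nu)$ by \eqref{eq:Y}. The residue vanishes on $t^nO\nu$ for $n\gg0$. Therefore $\Psi(\ell)\cdot1$ is a finite $A$-linear combination of monomials of length at most $d$ and order at least $p-C_1$, applied to $1$.

We now reorder these monomials, moving the factors of order at least $N$ to the right. The bracket of elements of orders $n,n'$ is a combination of elements of order at least $n+n'-C_2$, plus a scalar which vanishes unless $n+n'\leq C_2$. So each step which shortens a monomial lowers its order by at most $C_2$. We end with ordered monomials of length $j\leq d$ and order at least $p-C_1-dC_2$. Applied to $1$, such a monomial gives a homogeneous element of degree $j$ for the PBW basis of $M_N$. This element is zero unless all factors have order less than $N+C_3$, where $C_3$ is chosen so that $\xi_N$ vanishes on $\Lambda_{N+C_3}$. Consequently, if
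\begin{equation}\label{eq:range}
p>(d-1)(N+C_3)+C_1+dC_2,
\end{equation}
only monomials of length $d$ contribute. In that case $\Psi(\ell)\cdot1$ is homogeneous of degree $d$, and is determined by its symbol.

\emph{Step 3.} Let $\ell\in H_d^\vee$ vanish on $H_{(N)}$. We may take $p=dN+(d-1)k$, which satisfies \eqref{eq:range} for $N\gg0$. By Step 1 the symbol of $\Psi(\ell)\cdot1$ is $c^d\alpha_\ell$, where $\alpha_\ell=\Res(\ell(\chi(\xi_N))\nu)$. By Step 2 we get $\Psi(\ell)\cdot1=c^d\alpha_\ell\cdot1$. Since $\Psi(\ell)$ is central, it acts on all of $M_N$ by $c^d\alpha_\ell$.

For arbitrary $\ell\in H_d^\vee$, define $\alpha_\ell$ by the same formula. The commuting operators $\Psi(\ell)-c^d\alpha_\ell$ then depend only on the restriction of $\ell$ to $H_{(N)}$, so they define an action of $A[\mA^1\times H_{(N)}]$ on $M_N$. We let $\psi_N$ be its action on $1$. The formula for $\Psi(f)\cdot1$ holds by construction and continuity, and $\gr\psi_N=\phi_N^*$ by Step 1.
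\end{proof}

\subsection{The center in the case of a pinned model}

\begin{definition}
A \emph{pinned model} of $\goG$ consists of an isomorphism $\goG\simeq(\gog\otimes K')^\Gamma$ of forms with outer torsor $K'$, and of a $\Gamma$-stable $A[[t]]$-subalgebra $O'\subset K'$ which is finite projective over $A[[t]]$ and satisfies $O'[t^{-1}]=K'$.
\end{definition}

\begin{proposition}\label{prop:pinned}
Let $A$ be arbitrary. If $\goG$ acquires a pinned model after a faithfully flat base change, then every $A$-module is good.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:formal}(4) we may assume that there is a pinned model over $A$. We may also assume that the projective $A[[t]]$-modules
\[
\calL=(\gog\otimes O')^\Gamma,\qquad H_d^\circ=(\check V_d\otimes O')^\Gamma
\]
are free. We apply Proposition \ref{prop:induced} with $\xi_0=0$ and $k=0$, and we set $c=0$. For $N\gg0$, the morphism $\Psi$ induces filtered maps
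\[
\psi_N:A[H_{(N)}]\to U/U\Lambda_N,\qquad\gr\psi_N=\chi^*:A[H_{(N)}]\to A[\calL_N].
\]
The lattice $\calL$ is a Lie algebra over $A[[t]]$. It preserves $\calL_N$ and $\Lambda_N$, and the cocycle vanishes on $\calL\times\Lambda_N$ for $N\gg0$. So the adjoint action of $\calL$ descends to $U/U\Lambda_N$.

We claim that, for any $A$-module $Q$, the map
\[
\chi^*:A[H_{(N)}]\otimes Q\to\big(A[\calL_N]\otimes Q\big)^{\calL}
\]
is bijective. Let $\mathsf e,\mathsf h,\mathsf f$ be the principal triple of the pinning of $\gog$, which is fixed by $\Gamma$. We have $\gog=[\gog,\mathsf f]\oplus\gog^{\mathsf e}$, and $\chi:\mathsf f+\gog^{\mathsf e}\to\check V$ is an isomorphism \cite{Ko}. Tensor with $O'$, take $\Gamma$-invariants and put $\mathfrak s=(\gog^{\mathsf e}\otimes O')^\Gamma$. We obtain
\[
\calL=[\calL,\mathsf f]\oplus\mathfrak s,\qquad\chi:t^{-N}(\mathsf f+\mathfrak s)\xrightarrow{\ \sim\ }H_{(N)}.
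\]
So it is enough to show that an invariant $\theta$ which vanishes on $t^{-N}(\mathsf f+\mathfrak s)$ is zero. If not, let $\theta_j$ be the nonzero homogeneous component of lowest degree of the polynomial $\eta\mapsto\theta(t^{-N}(\mathsf f+\eta))$ on $\calL$. This polynomial is killed by the vector fields $\eta\mapsto[a,\mathsf f]+[a,\eta]$, for $a\in\calL$. Hence $\theta_j$ is killed by the constant vector fields $[a,\mathsf f]$. In characteristic zero this means that $\theta_j$ factors through the projection to $\mathfrak s$, where it vanishes. This contradiction proves the claim.

By induction on the PBW degree, $\psi_N\otimes Q$ is a bijection from $A[H_{(N)}]\otimes Q$ onto the $\calL$-invariants of $(U/U\Lambda_N)\otimes Q$. In the limit, $\Psi_Q$ is a topological isomorphism of $\calF_Q$ onto the $\calL$-invariants of $\calU_Q$. These contain $Z_Q$, which in turn contains the image of $\Psi_Q$.
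\end{proof}

\begin{corollary}\label{cor:field}
Every $A$-module is good if $\goG$ extends to a form over $O$, or if $A$ is a field.
\end{corollary}

\begin{proof}
Suppose that $\goG$ extends. The trivializations of the extension over $O/tO$ form, by Weil restriction, a smooth affine scheme which surjects onto $\Spec A$. So a trivialization exists after a faithfully flat base change, and it lifts to $O$ by smoothness. A constant form has the pinned model $O'=\prod_\Gamma O$.

If $A$ is a field, we may assume it to be algebraically closed. Then $K$ is artinian, and its residue fields are finite extensions of $A((t))$, hence perfect of cohomological dimension one. Over such a field, torsors under connected linear algebraic groups are trivial \cite[Theorem 1.9]{St}. Therefore $\goG\simeq(\gog\otimes K')^\Gamma$ over the residue fields, and over $K$ by smoothness. For $O'$ we take the ring of elements of $K'$ which preserve a given $\Gamma$-stable lattice in $K'$.
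\end{proof}

\subsection{The case of a discrete valuation ring}

In this subsection $A$ is a discrete valuation ring and $\goG$ is arbitrary. The ring $A[[t]]$ is regular local of dimension two, so $A((t))$ is a principal ideal domain. In particular $K$ is noetherian of dimension one, and finite projective $K$-modules are free over $A((t))$.

\begin{lemma}\label{lem:regular}
There is an element $\xi_0\in\goG$ which is regular at every point of $\Spec K$.
\end{lemma}

\begin{proof}
Finitely many non-empty open conditions, each imposed in a fiber of $\goG$, can always be satisfied at once: take a general $\mC$-linear combination of generators of $\goG$. Choose in this way $\xi$ regular at the generic points. The set $T$ where $\xi$ is not regular is a finite set of closed points.

Non-regular elements have codimension at least two in $\gog$ \cite{Ko}. So we can choose $\eta$ such that $\xi+\eta$ is regular at the points of $T$, and such that at each generic point the whole line $\xi+\mA^1\eta$ consists of regular elements. The set $T'\supset T$ of points where this line contains a non-regular element is constructible and contains no generic point. It is therefore a finite set of closed points. Take $u\in K$ equal to $1$ on $T$ and to $0$ on $T'\setminus T$. Then $\xi_0=\xi+u\eta$ is regular everywhere.
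\end{proof}

\begin{proposition}\label{prop:dvr}
Every module over a discrete valuation ring is separated.
\end{proposition}

\begin{proof}
Let $\xi_0$ be as in Lemma \ref{lem:regular}. By Kostant's criterion \cite{Ko}, the differential $\beta=(\beta_d):\goG\to H$ of $\chi$ at $\xi_0$ is surjective in every fiber. So it has a $K$-linear section $\sigma$. Choose lattices $H_d^\circ\subset H_d$, put $H^\circ=\bigoplus H_d^\circ$, and let $\calL$ be the sum of $\sigma(H^\circ)$ and a lattice in $\ker\beta$. For $k$ large enough, Taylor's formula shows that the map \eqref{eq:integral} has the form
\[
c^{d-1}\beta_d(\eta)+t\,\theta_d(c,\eta),
\]
where $\theta_d:\mA^1\times\calL\to H_d^\circ$ is polynomial with coefficients in $A[[t]]$. Thus Proposition \ref{prop:induced} applies.

When $c$ is invertible, the equations $c^{d-1}\beta_d(\eta)+t\,\theta_d(c,\eta)=h_d$ have a unique solution $\eta\in\sigma(H^\circ)$, found by successive approximation in $t$. This holds over any $A[c^{\pm1}]$-algebra, so $\phi_N$ has a section over $c\neq0$. Let $Q$ be an $A$-module. Since $c$ is a non-zero-divisor on $A[\mA^1\times H_{(N)}]\otimes Q$, it follows that $\phi_N^*\otimes Q$ is injective. Hence so is $\psi_N\otimes Q$.

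Now let $f\in\calF_Q$ satisfy $\Psi_Q(f)=0$. Then $f_N=0$ for all $N\gg0$. Setting $c=0$, we find that $f$ vanishes on $H_{(N)}$. These lattices exhaust $H$, so $f=0$.
\end{proof}

\subsection{The factorizable Feigin--Frenkel center}

\begin{theorem}\label{thm:noeth}
Let $\goG$ be any form of $\gog$ over $K$. Every finite module over a noetherian $A$-algebra is good.
\end{theorem}

\begin{proof}
A finite module over a noetherian ring has a finite filtration whose quotients are of the form $B$, with $B$ a noetherian domain. By Lemma \ref{lem:formal}(1) it is enough to treat these. Let $L$ be the fraction field of $B$, which is good by Corollary \ref{cor:field}. Its submodule $B$ is separated. It follows that
\begin{equation}\label{eq:sep}
\text{every finite module over a noetherian $A$-algebra is separated.}
\end{equation}

Suppose first that $B$ is normal. Then $L/B$ embeds in the product of the modules $L/B_{\mathfrak p}$, where $\mathfrak p$ runs over the primes of height one. By Proposition \ref{prop:dvr} and Lemma \ref{lem:formal}(3), $L/B$ is separated. So $B$ is good by Lemma \ref{lem:formal}(2).

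Suppose next that $B$ is complete local. By Nagata's theorem its normalization $\tilde B$ is finite over $B$. The module $\tilde B$ is good by the previous case, and $\tilde B/B$ is separated by \eqref{eq:sep}. So $B$ is good. By the first paragraph, every complete local noetherian $A$-algebra is therefore good, whether or not it is a domain.

In general, $\Psi_B$ is a topological embedding because $\Psi_L$ is, and we have to prove that it is surjective. Let $\zeta\in Z_B$ and write $\zeta=\Psi_L(f)$ with $f\in\calF_L$. Let $\hat B$ be the completion of $B$ at a maximal ideal. The image of $\zeta$ in $Z_{\hat B}$ equals $\Psi_{\hat B}(f')$ for some $f'\in\calF_{\hat B}$. The ring $L\otimes_B\hat B$ is noetherian, so by \eqref{eq:sep} the elements $f$ and $f'$ have the same image in $\calF_{L\otimes\hat B}$. Hence $f$ maps to zero in $\calF_{(L/B)\otimes\hat B}$. By faithful flatness, $L/B$ embeds in the product of the modules $(L/B)\otimes_B\hat B$ over all maximal ideals. Lemma \ref{lem:exact} shows that $f$ maps to zero in $\calF_{L/B}$, that is, $f\in\calF_B$.
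\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:canonical}(1) and (2), the morphisms $\Psi$ defined on small affine open subsets of $S$ glue to a morphism of sheaves. It is a topological isomorphism, by Theorem \ref{thm:noeth} in case (a) and by Corollary \ref{cor:field} in case (b).

The completed pullback of $\calF$ along $S'\to S$ is the algebra of functions on opers for the new family. By Proposition \ref{prop:canonical}(2) the same holds for the center, whenever both families satisfy (a) or (b).

Finally, let $\Sigma=\sum_{j\in J}\Sigma_j$ be a sum of relative Cartier divisors, and fix a partition of $J$. Consider a closed subscheme of $S$ on which the divisors in each block coincide. There, deleting repetitions does not change $\oSigma$, so Proposition \ref{prop:canonical}(1) and (2) identify the restriction of $\Psi$ with the morphism for the smaller collection. On the open subset where divisors from different blocks are disjoint, Proposition \ref{prop:canonical}(3) identifies $\Psi$ with the tensor product of the morphisms for the blocks. These are the compatibilities with the maps $\mathbf{Ran}$ and $\mathbf{fact}$ of \cite{CM}. Those maps are isomorphisms for $\calF$, hence also for the center.
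\end{proof}

\begin{remark}
The noetherian hypothesis is used only in Theorem \ref{thm:noeth}. By Proposition \ref{prop:pinned}, the base may also be arbitrary when $\goG$ is twisted by pinned automorphisms along a cover which extends to a finite equivariant cover of $X$, flat over $S$.
\end{remark}

\subsection{A family which is not Gorenstein}

For a constant Lie algebra, the right side of \eqref{eq:tate} defines the critical extension without any Gorenstein assumption. Let $\gog$ be simple and put
\[
A=\mC[s],\qquad B=A[x_1,x_2,x_3]/(x_ix_j-\delta_{ij}sx_i),\qquad X=\Spec B[t],\qquad\Sigma=\{t=0\}.
\]
The ring $B$ is free over $A$ with basis $1,x_1,x_2,x_3$. So $X$ is a flat family of Cohen--Macaulay curves, whose fiber for $s\neq0$ consists of four disjoint lines. We have $K=B((t))$, and the cocycle is
\[
(a\otimes f,b\otimes g)\mapsto\kappa(a,b)\Res_t\tr_{K/A((t))}(g\,\partial_tf)\,dt.
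\]
Let $Z$ be the center over $A$, and let $Z_0$ be the center for the fiber $s=0$.

\begin{proposition}\label{prop:counter}
The image of $Z\to Z_0$ is not dense. In particular the center does not commute with base change.
\end{proposition}

\begin{proof}
Let $V$ be the module induced from the trivial representation $A\vac$ of $\gog\otimes B[[t]]$. It is graded by loop rotation, with finite free components. Let $W$ be the $A$-module of $\gog\otimes B[[t]]$-invariant vectors of degree two. Over $\mC(s)$, the module $V$ is a tensor product of four critical vacuum modules. By Theorem \ref{thm:FF}, each of them has no invariants in degree one and a line of invariants in degree two. So $W$ is free of rank four, and its image in $V/sV$ has dimension at most four. For every $\zeta\in Z$, the degree two component of $\zeta\vac$ belongs to $W$.

At $s=0$ we have $x_ix_j=0$ and $\tr(x_i)=0$. The elements $ax_it^n$, for $a\in\gog$, therefore span topologically an abelian ideal of the central extension. Let $J_\alpha,J^\alpha$ be dual bases of $\gog$. The series
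\[
\zeta_{ij}=\sum_\alpha\sum_{n\in\mathbb Z}(J_\alpha x_it^n)(J^\alpha x_jt^{-2-n}),\qquad1\leq i\leq j\leq3,
\]
converge and commute with this ideal. They commute with $\gog((t))$ by the invariance of the Killing form, so they lie in $Z_0$. The six vectors $\zeta_{ij}\vac=\sum_\alpha(J_\alpha x_it^{-1})(J^\alpha x_jt^{-1})\vac$ have degree two and are linearly independent. Hence $Z_0\vac$ is larger than the image of $Z\vac$. Since $V/sV$ is a smooth module, the image of $Z$ is not dense.
\end{proof}

\appendix

\section{The Feigin--Frenkel center of the vacuum module}\label{sec:app}

Let $V(\gog)$ be the vacuum module of the critical extension of $\gog((y))$, and let $\goz$ be its algebra of $\gog[[y]]$-invariants. Put $D=\Spec\mC[[y]]$. The following result is due to Feigin and Frenkel \cite{FF}; see \cite[\S4.3 and Chapter 8]{Fr}, and also \cite[Chapter 13]{Mo1} for the formulation of (3). The semisimple case is the tensor product of the simple ones.

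\begin{theorem}\label{thm:FF}
There is an isomorphism of algebras $\goz\simeq\mC[\Op_{\check\gog}(D)]$ with the following properties.
\begin{enumerate}
\item It is equivariant for the derivations of $\mC[[y]]$, and for the group scheme of changes of coordinate which fix the origin.
\item For the PBW filtration, $\gr\goz$ is the whole algebra of $\gog[[y]]$-invariants in $\gr V(\gog)$.
\item It identifies the Harish-Chandra projection $\goz\to\Sym(y^{-1}\mathfrak h[y^{-1}])$, where $\mathfrak h\subset\gog$ is the Cartan subalgebra, with the pullback along the Miura transformation. These maps are injective.
\end{enumerate}
\end{theorem}

Write an oper on $D$ as $\partial_y+p_{-1}+v(y)$ with $v(y)\in\check V[[y]]$. For $\ell\in\check V^*$, let $S_\ell\in\goz$ correspond to the function $\ell(v(0))$.

\begin{corollary}\label{cor:FF}
The map $\ell\mapsto S_\ell$ is $\Aut\gog$-equivariant, where $\Aut\gog$ acts on $\check V$ through $\Gamma$. There is an equivariant polynomial map $\chi:\gog\to\check V$, inducing $\gog/\!\!/G\simeq\check V$, with the following property. For $\ell\in\check V_d^*$, the vector $S_\ell$ has PBW degree $d$, and its symbol is
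\[
\ell\circ\chi\in\Sym^d(\gog^*)=\Sym^d(\gog\,y^{-1}),
\]
where $\gog^*$ is identified with $\gog$ by the Killing form.
\end{corollary}

\begin{proof}
The group $G$ acts trivially on $\goz$. The Harish-Chandra projection and the Miura transformation commute with pinned automorphisms, so (3) gives the equivariance.

By (1), the vector $S_\ell$ has degree $d$ for loop rotation when $\ell\in\check V_d^*$. Its PBW degree is thus at most $d$, and its symbol in degree $d$ involves only $\gog\,y^{-1}$. Taking, in each degree $d$ for loop rotation, the symbol of PBW degree $d$ defines a homomorphism $\goz\to(\Sym\gog)^G$. It kills the image of the translation operator, and it is surjective by (2). The $S_\ell$ and their derivatives generate $\goz$, so the images of the $S_\ell$ generate $(\Sym\gog)^G$. Since $\dim\check V$ is the rank of $\gog$, the images of a homogeneous basis of $\check V^*$ are free generators. They are the components of $\chi$.
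\end{proof}

\end{document}
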